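\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of horospherical equidistribution on trees]
{A short proof of non-escape of mass and equidistribution for horospherical actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciobotaru, Finkelshtein and Sert proved that non-compact horospherical orbits lose no mass in the quotient of a boundary-transitive group of tree automorphisms by a geometrically finite lattice, and that they equidistribute if the group is topologically simple. We derive both theorems from one elementary inequality, which bounds long orbital averages by a fixed multiple of the Haar measure. The proof is self-contained and uses no Markov chain theory, mixing, ergodic theorem or measure classification. It also shows that topological simplicity is not needed.
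\end{abstract}

\maketitle

\section{Introduction}

Fix a biregular tree $T$ whose two valencies are at least $3$, and write $\Aut(T)$ for the group of automorphisms that preserve its bipartition. Throughout, $G\leq\Aut(T)$ is closed, non-compact and transitive on $\partial T$, and $\Gamma\leq G$ is a geometrically finite lattice (see \S\ref{subsec.geofin}). The invariant probability measure on $X=G/\Gamma$ is denoted by $m_X$. We also fix an end $\eta\in\partial T$. Its horospherical subgroup $H=G^0_\eta$ consists of the elements of $G$ that fix pointwise some ray to $\eta$.

This note gives a short proof of the two main theorems of Ciobotaru, Finkelshtein and Sert \cite{CFS2} on the distribution of $H$-orbits in $X$. Their further results, on other lattices, on spheres and on counting, are not considered here.

\subsection{Non-escape of mass}
Let $a\in G$ be any hyperbolic element with attracting end $\eta$, and let $M\leq H$ be the pointwise stabilizer of its axis. Take a compact set $O\subset H$ with non-empty interior in $H$ and with $MO=O$. The sets $O_t=a^tOa^{-t}$ form what is called in \cite{CFS2} a \emph{good F\o lner sequence}. With $m_H$ a left Haar measure on $H$, the \emph{orbital measures} of $x\in X$ are given by
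\[
\nu_{x,t}(f)=\frac{1}{m_H(O_t)}\int_{O_t}f(ux)\,dm_H(u).
\]
The first theorem is the analogue for trees of the recurrence theorem of Dani and Margulis \cite{dani,dani-margulis}.

\begin{mthm}[Non-escape of mass]\label{thm.A}
Given $\varepsilon>0$, there is a compact set $K\subset X$ with the following property: whenever $x\in X$ and $Hx$ is not compact, $\nu_{x,t}(K)>1-\varepsilon$ for all sufficiently large $t$.
\end{mthm}

The proof in \cite{CFS2} encodes the orbital measures by a Markov chain on the edges of $\Gamma\backslash T$. It shows that the chain is irreducible and positive recurrent, finds its period, and establishes a convergence theorem with moving initial states.

\subsection{Equidistribution of orbits}
The second theorem is the analogue of the theorem of Dani and Smillie \cite{dani-smillie} on horocycles.

\begin{mthm}[Equidistribution]\label{thm.B}
If $x\in X$ and $Hx$ is not compact, then $\nu_{x,t}(f)\to m_X(f)$ as $t\to\infty$, for each $f\in C_c(X)$.
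\end{mthm}

In \cite{CFS2} this is proved under the additional assumption that $G$ is topologically simple. There it is deduced from Theorem \ref{thm.A} and a classification of the $H$-invariant measures. The deduction relies on the description of orbit closures in \cite{CFS1}, the Howe--Moore property \cite{BM2} and Lindenstrauss' pointwise ergodic theorem \cite{lindenstrauss}.

\subsection{The method and earlier work}
Instead of computing the limit of the orbital averages, we only bound it from above. We show that, for non-compact orbits,
\begin{equation}\label{eq.main}
\limsup_{t\to\infty}\nu_{x,t}(f)\leq C\,m_X(f)
\end{equation}
whenever $f\geq0$ is bounded and invariant under the pointwise stabilizer of a finite segment of the axis of $a$. The constant $C$ depends neither on $x$ and $f$ nor on the segment. Taking for $f$ the indicator function of a neighbourhood of the cusps gives Theorem \ref{thm.A}. Letting the segment grow shows that every limit measure has an $H$-invariant density with respect to $m_X$. Such a density is constant, and this gives Theorem \ref{thm.B}.

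Several ingredients come from earlier work. From \cite[Lemmas 3.5, 3.6 and 3.8]{CFS2} we take the description of orbit pieces as shadows in $T$, and the idea of stopping a path when it reaches the finite part of $\Gamma\backslash T$, together with the exponential bound on the waiting time. Lemma \ref{lem.core} is a totally disconnected version of Margulis' thickening \cite{margulis}. It plays the role of the equicontinuity of averages in the short proofs of unique ergodicity by Coud\`ene \cite{coudene} and Schapira \cite{schapira}. Proposition \ref{prop.mautner} is a form of the Mautner phenomenon \cite{mautner}. To our knowledge, the new point in this setting is the reduction of both theorems to \eqref{eq.main}.

We know of no proof of the two theorems other than the original one. Kwon \cite{kwon} has recently obtained exact formulas and rates for $\Gamma=\mathrm{SL}_2(\mathbb F_q[z])$ and test functions invariant under a vertex stabilizer. The error term in Proposition \ref{prop.main} has the same form as the uniform rate found there.

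\medskip

In \S\ref{sec.prelim} we set up notation and prove three known elementary lemmas, so that nothing has to be quoted from \cite{CFS1,CFS2}. Inequality \eqref{eq.main} and Theorem \ref{thm.A} are proved in \S\ref{sec.nonescape}, and Theorem \ref{thm.B} in \S\ref{sec.equidist}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Basic notation}
Number the vertices of the axis of $a$ consecutively as $(y_t)_{t\in\bbZ}$, so that $ay_t=y_{t+\ell}$ with $\ell>0$. Write $G_S$ for the pointwise stabilizer of $S\subset T$. For $t\in\bbZ$ and $k\geq0$ put
\[
F_t=G_{[y_t,\eta)},\qquad E_t=G_{[y_t,y_{t+1}]},\qquad M_k=G_{[y_{-k},y_k]}.
\]
These groups are compact, and $E_t$ and $M_k$ are open in $G$. The groups $F_t=H\cap G_{y_t}$ are open in $H$ and increase to $H$. Conjugation by $a$ takes $F_t$ to $F_{t+\ell}$ and $E_t$ to $E_{t+\ell}$. Both $M_k$ and $F_{-k}$ decrease to $M$. By compactness, for a continuous real function $\varphi$ on $G$, respectively on $H$,
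\begin{equation}\label{eq.shrink}
\max_{M_k}\varphi\to\max_M\varphi,\qquad\text{respectively}\qquad
\max_{F_{-k}}\varphi\to\max_M\varphi\qquad(k\to\infty).
\end{equation}

For $s\leq t$, the \emph{shadow} $S(t,s)$ is the set of vertices $w$ such that $d(y_t,w)=t-s$ and $y_{t+1}\notin[y_t,w]$. It has at least $2^{t-s}$ elements. The next lemma is standard; compare \cite[Lemma 3.1.1]{BM1}.

\begin{lemma}\label{lem.shadow}
For $s\leq t$ we have $F_ty_s=E_ty_s=S(t,s)$. Consequently, if $g$ is Haar distributed in $F_t$ or in $E_t$, then $g^{-1}y_s$ is uniformly distributed in $S(t,s)$.
\end{lemma}

\begin{proof}
Clearly $F_ty_s\subset E_ty_s\subset S(t,s)$. Given $w\in S(t,s)$, extend $[y_t,w]$ to a ray $[y_t,\xi)$ avoiding $y_{t+1}$. Let $\eta_-$ be the repelling end of $a$. Countably many translates of the compact orbit $G_{y_0}\eta_-$ cover $\partial T$. By Baire's theorem this orbit has an interior point, so it is open. It therefore contains $a^{-n}\xi$ for large $n$, which means that $\xi=g_n\eta_-$ for some $g_n\in G_{y_{n\ell}}$. Once $n\ell\geq t$, the element $g_n$ fixes $[y_t,y_{n\ell}]$ and sends $y_s$ to $w$. Any limit point of $(g_n)$ in the compact group $G_{y_t}$ lies in $F_t$ and sends $y_s$ to $w$.
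\end{proof}

Let $t\geq k\geq0$. An element fixing $y_{-k}$ and $y_t$ belongs to $M_k$, so
\begin{equation}\label{eq.same}
g,g'\in E_t\ \text{ and }\ g^{-1}y_{-k}=g'^{-1}y_{-k}
\quad\Longrightarrow\quad g'\in M_kg.
\end{equation}
Together with Lemma \ref{lem.shadow}, this gives
\begin{equation}\label{eq.product}
E_t\subset M_kF_t.
\end{equation}

\subsection{Good F\o lner sequences}
We write $du$, $dg$ for Haar probability measures on compact groups, and set
\[
A_tf(x)=\int_{F_t}f(ux)\,du.
\]
Choose $r$ with $O\subset F_r$, and let $c=m_H(F_r)/m_H(O)$. Conjugation by $a$ scales $m_H$ by a constant, so $O_t$ is a subset of $F_{r+\ell t}$ of relative measure $1/c$. Hence
\begin{equation}\label{eq.compare}
\nu_{x,t}(f)\leq c\,A_{r+\ell t}f(x)\qquad\text{for all Borel }f\geq0.
\end{equation}
We also need the following consequence of the F\o lner property \cite[Lemma 2.10]{CFS1}.

\begin{lemma}\label{lem.folner}
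Every weak-$*$ limit point of $(\nu_{x,t})_{t\geq0}$ is $H$-invariant.
\end{lemma}

\begin{proof}
The function $\varphi(w)=m_H(wO\,\triangle\,O)/m_H(O)$ is continuous on $H$ and vanishes on $M$. For $u\in F_s$ and $f\in C_c(X)$,
\[
|u_*\nu_{x,t}(f)-\nu_{x,t}(f)|\leq
\|f\|_\infty\frac{m_H(uO_t\,\triangle\,O_t)}{m_H(O_t)}
=\|f\|_\infty\,\varphi(a^{-t}ua^t).
\]
Since $a^{-t}ua^t\in F_{s-\ell t}$, this tends to $0$ by \eqref{eq.shrink}.
\end{proof}

\subsection{Geometrically finite lattices}\label{subsec.geofin}
Geometric finiteness \cite{paulin,CFS2} means that $\Gamma\backslash T$ is obtained from a non-empty finite graph, its \emph{finite part}, by attaching finitely many Nagao rays (possibly none) at their origins. Define the \emph{height} $|v|$ of a vertex $v$ of $T$ as the distance from its image to the finite part. Read in $T$, the condition that defines Nagao rays is the following.
\begin{itemize}
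\item[(N)] If $|v|\geq1$, exactly one neighbour of $v$ has height $|v|+1$. The other neighbours have height $|v|-1$ and form one orbit of the stabilizer $\Gamma_v$.
\end{itemize}
For $x=g\Gamma$ and $t\in\bbZ$ put
\[
h_t(x)=|g^{-1}y_t|.
\]
The function $h_t$ is $G_{y_t}$-invariant, and $h_{t+\ell}(ax)=h_t(x)$. The image of $g^{-1}y_t$ in $\Gamma\backslash T$ determines the $G_{y_t}$-orbit of $x$. Each set $\{h_t\leq R\}$ is therefore a finite union of $G_{y_t}$-orbits, and so is compact.

The last preliminary lemma is contained in \cite[Proposition 2.1]{CFS2}, where it is attributed to \cite{CFS1,paulin}.

\begin{lemma}\label{lem.noncompact}
If $Hx$ is not compact, then $t-h_t(x)\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $x=g\Gamma$ and $v_t=g^{-1}y_t$. The integers $t-|v_t|$ are non-decreasing in $t$. Suppose they are bounded above. Then there is $t_0$ such that $|v_{t+1}|=|v_t|+1\geq2$ for all $t\geq t_0$. For such $t$, condition (N) shows that $\Gamma_{v_t}$ fixes $v_{t+1},v_{t+2},\dots$ and is transitive on the neighbours of $v_t$ other than $v_{t+1}$. Thus $\Lambda=g\Gamma_{v_t}g^{-1}$ is a subgroup of $F_t$ fixing $x$, and for each $u\in F_t$ some $\lambda\in\Lambda$ satisfies $\lambda y_{t-1}=u^{-1}y_{t-1}$. Then $ux=u\lambda x\in F_{t-1}x$. It follows that $Hx=F_{t_0}x$, which is compact.
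\end{proof}

\section{Non-escape of mass}\label{sec.nonescape}

In this section $k\geq0$ is an integer and $f\colon X\to[0,\infty)$ is bounded and $M_k$-invariant, hence locally constant. We bound $A_tf(x)$ first when $h_t(x)=0$, and then in general.

\subsection{Averages based in the finite part}

\begin{lemma}\label{lem.core}
There is a constant $C_0$, depending only on $G$, $\Gamma$ and $a$, such that $A_tf(x)\leq C_0\,m_X(f)$ whenever $t\geq k$ and $h_t(x)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq.same}, for $z\in X$ and $g\in E_t$ the value $f(gz)$ depends on $g$ only through $g^{-1}y_{-k}$. So Lemma \ref{lem.shadow} gives
\[
A_tf(z)=\int_{E_t}f(gz)\,dg.
\]
The non-negative function $A_tf$ is thus constant on $E_tx$, and
\[
m_X(E_tx)\,A_tf(x)\leq m_X(A_tf)=m_X(f).
\]
The $E_t$-orbits are open, so they have positive measure, and the compact set $\{h_t=0\}$ contains only finitely many of them. The element $a$ preserves $m_X$ and maps these orbits onto the $E_{t+\ell}$-orbits in $\{h_{t+\ell}=0\}$. Hence $m_X(E_tx)$ takes only finitely many values on the pairs $(t,x)\in\bbZ\times X$ with $h_t(x)=0$. Let $1/C_0$ be the least of them.
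\end{proof}

\subsection{General averages}

\begin{proposition}\label{prop.main}
For all $x\in X$ and $t\geq k$,
\[
A_tf(x)\leq C_0\,m_X(f)+2^{-(t-k-h_t(x))/2}\,\|f\|_\infty.
\]
\end{proposition}

\begin{proof}
Put $n=t-k$. We may assume $n\geq h_t(x)$, as the claim is trivial otherwise. Call $u\in F_t$ \emph{good} if $h_s(ux)=0$ for some $s$ with $k\leq s\leq t$, and \emph{bad} otherwise.

If $u$ is good and $s$ is as above, the whole coset $F_su$ is good, because $h_s$ is $F_s$-invariant. The mean of $w\mapsto f(wx)$ over this coset is $A_sf(ux)$, which is at most $C_0\,m_X(f)$ by Lemma \ref{lem.core}. There are finitely many such cosets, and any two are nested or disjoint, so the maximal ones partition the good set. The good elements therefore contribute at most $C_0\,m_X(f)$ to $A_tf(x)$.

It remains to show that the bad set has measure at most $2^{-j}$, where $j=\lceil(n-h_t(x))/2\rceil$. Write $x=g\Gamma$. For bad $u$, the geodesic path
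\[
v_i=g^{-1}u^{-1}y_{t-i}\qquad(0\leq i\leq n)
\]
has heights $|v_i|=h_{t-i}(ux)\geq1$. By (N), each step changes the height by $\pm1$, and a step down followed by a step up would backtrack. So the path goes up $p$ times and then down $n-p$ times, for some $p$. From $0<|v_n|=h_t(x)+2p-n$ we get $p\geq j$.

Now $v_0=g^{-1}y_t$ does not depend on $u$, and by (N) there is only one way to go up. Hence $v_j$, and with it $u^{-1}y_{t-j}$, is the same vertex for all bad $u$. By Lemma \ref{lem.shadow}, the bad set has measure at most $1/\#S(t,t-j)\leq2^{-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.A}}
Let $C=cC_0$ and suppose that $Hx$ is not compact. By Lemma \ref{lem.noncompact}, the last term in Proposition \ref{prop.main} tends to $0$ as $t\to\infty$. In view of \eqref{eq.compare}, this proves \eqref{eq.main} for every $k$ and every bounded $M_k$-invariant $f\geq0$.

Choose $R$ so large that the compact set $K=\{h_0\leq R\}$ satisfies $C\,m_X(X\setminus K)<\varepsilon$. This choice does not involve $x$. The indicator function of $X\setminus K$ is invariant under $M_0=G_{y_0}$, so \eqref{eq.main} gives $\limsup_t\nu_{x,t}(X\setminus K)<\varepsilon$. \qed

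\section{Equidistribution}\label{sec.equidist}

To deduce Theorem \ref{thm.B} from \eqref{eq.main} we need only the ergodicity of $m_X$ under $H$. We state it now and prove it after the theorem.

\begin{proposition}\label{prop.mautner}
Every $H$-invariant element $\rho$ of $L^1(X,m_X)$ is $G$-invariant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.B}]
It suffices to show that every weak-$*$ limit point $\nu$ of $(\nu_{x,t})$ equals $m_X$. By Theorem \ref{thm.A} and Lemma \ref{lem.folner}, $\nu$ is an $H$-invariant probability measure. Given $f\in C_c(X)$ with $f\geq0$, set
\[
\bar f(z)=\int_Mf(gz)\,dg,\qquad f_k(z)=\max_{g\in M_k}\bar f(gz).
\]
The function $f_k$ is $M_k$-invariant, belongs to $C_c(X)$, and satisfies $\bar f\leq f_k\leq\|f\|_\infty$. As $\bar f$ is continuous and $M$-invariant, \eqref{eq.shrink} shows that $f_k\to\bar f$ pointwise. Both $\nu$ and $m_X$ are $M$-invariant, so \eqref{eq.main} and dominated convergence give
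\[
\nu(f)=\nu(\bar f)\leq\nu(f_k)\leq C\,m_X(f_k)
\xrightarrow[k\to\infty]{}C\,m_X(\bar f)=C\,m_X(f).
\]
Thus $\nu\leq C\,m_X$. The density of $\nu$ with respect to $m_X$ is $H$-invariant, hence $G$-invariant by Proposition \ref{prop.mautner}. So $\nu$ is a $G$-invariant probability measure, that is, $\nu=m_X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.mautner}]
The function $\delta(g)=\|g\rho-\rho\|_1$ is continuous on $G$ and vanishes on $H$. It satisfies $\delta(g^{-1})=\delta(g)$ and $\delta(gg')\leq\delta(g)+\delta(g')$. Therefore
\[
L=\{g\in G:\ \delta(a^nga^{-n})\to0\text{ as }n\to+\infty\}
\]
is a subgroup. By \eqref{eq.product} with $k=t$, and then \eqref{eq.shrink},
\[
\max_{E_t}\delta\leq\max_{M_t}\delta\xrightarrow[t\to+\infty]{}\max_M\delta=0.
\]
Since $a^nE_ta^{-n}=E_{t+n\ell}$, it follows that $L$ contains $E_t$ for every $t\in\bbZ$.

We claim that $L=G$. By Lemma \ref{lem.shadow}, $E_t$ is transitive on the neighbours of $y_t$ other than $y_{t+1}$. By the same lemma applied to $a^{-1}$ and its attracting end, $E_{t-1}$ is transitive on those other than $y_{t-1}$. As $y_t$ has a third neighbour, $L\cap G_{y_t}$ is transitive on all of them. The $L$-orbit of the unoriented edge $\{y_0,y_1\}$ thus contains the edges adjacent to it, and so, by connectedness, all edges of $T$. The stabilizer of this edge in $G$ is $E_0\subset L$, because $G$ preserves the bipartition. This proves the claim.

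In particular $a\in L$, which says that $\delta(a)=0$. Then for every $g\in G$ we have $\delta(g)\leq\delta(a^nga^{-n})\to0$, so $g\rho=\rho$.
\end{proof}

\begin{remark}
Two inputs of the original proof now become consequences. By Theorem \ref{thm.B}, every non-compact $H$-orbit is dense. Also, let $\mu$ be an $H$-invariant probability measure for which almost every orbit is non-compact. Then $\mu(f)=\int\nu_{x,t}(f)\,d\mu(x)\to m_X(f)$ for all $f\in C_c(X)$, so $\mu=m_X$.
\end{remark}

\end{document}
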